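\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Ko}{K^\circ}
\newcommand{\Koo}{K^{\circ\circ}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\ac}{\overline{\rm ac}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\TPas}{\cT_{\rm DP}}
\newcommand{\Tan}{\cT_{S(A)}}
\newcommand{\Tans}{\cT_{T(A)}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
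\title{Analytic cell decomposition without annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C10, 32P05; Secondary 03C60, 12J10, 32B20}

\begin{abstract}
We give a short proof of the Cell Decomposition Theorem of Cluckers,
Lipshitz and Robinson for Henselian valued fields with analytic
structure, including the statement that the centers are given by terms.
The proof covers the algebraic, separated and strictly convergent cases,
uniformly in the residue characteristic. In place of the theory of
analytic functions on annuli it uses Weierstrass preparation on one disc,
Noether normalization, and a uniqueness property of embeddings that
preserve leading terms. It needs neither quantifier elimination nor an
earlier cell decomposition.
\end{abstract}

\maketitle
\tableofcontents

\subsection*{R\'esum\'e}
Nous donnons une preuve courte du th\'eor\`eme de d\'ecomposition
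cellulaire de Cluckers, Lipshitz et Robinson. Elle n'utilise ni la
th\'eorie des fonctions analytiques sur les couronnes, ni
l'\'elimination des quantificateurs.

\section{Introduction}

This paper gives a new proof of the Cell Decomposition Theorem of
Cluckers, Lipshitz and Robinson \cite[Theorem~6.4]{CLR}\footnote{Numbers
in \cite{CLR} refer to the arXiv version of 2005.}, restated below as
Theorem~\ref{thm:cd}. The theorem concerns Henselian valued fields of
characteristic zero in a Denef-Pas language, with or without analytic
structure. Uniformly in the field, it cuts a definable set into finitely
many cells adapted to a given definable function, and it provides terms
for the centers of these cells.

Sections~\ref{sec:an} and~\ref{sec:lang} recall the setting.
Section~\ref{sec:pol} treats polynomials in one variable, and
Section~\ref{sec:one} treats analytic functions in one variable. The
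theorem is deduced in Section~\ref{sec:cd}, together with the term
structure of definable functions. This covers every case to which the
proof in \cite{CLR} applies. Section~\ref{sec:strict} is a supplement
that removes the hypothesis on a uniformizer in the strictly convergent
case. We rely only on standard commutative algebra, Hensel's Lemma and
compactness. The quantifier elimination and the applications to integrals
in \cite{CLR} are neither used nor reproved.

\subsection{}
Cell decomposition for valued fields goes back to Cohen \cite{Cohen} and
Denef \cite{Denef}, and Pas \cite{Pas1}, \cite{Pas2} made it uniform in
the field. Analytic functions entered with the quantifier eliminations of
Denef and van den Dries \cite{DvdD}, van den Dries \cite{vdD} and
Lipshitz \cite{Lip}. Van den Dries, Haskell and Macpherson \cite{DHM}
analyzed $p$-adic analytic terms in one variable, and Cluckers \cite{C}
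derived an analytic $p$-adic cell decomposition from their work.

The proof in \cite{CLR} first extends the analytic structure to larger
coefficient rings and to the algebraic closure. It then shows that a term
in one variable is, piecewise on annuli, a rational function times a
unit. Finally it combines this with a refinement of the theorems of Pas
and with analytic quantifier elimination. Cluckers and Lipshitz \cite{CL}
develop the theory of annuli further. Their results are the analytic
input to Rideau's study of $1$-types \cite{Rid} and to the proof of
Hensel minimality in \cite{CHR}; see \cite{Csur} for a survey. For
strictly convergent structures, Bhardwaj and van den Dries \cite{BvdD}
build an extension theory, with separate analyses of immediate extensions
and of quantifier-free $1$-types. The papers \cite{Rid} and \cite{BvdD}
are the closest in spirit to this one.

\subsection{}
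We now explain why annuli can be avoided. Call an embedding of a subfield
of $K$ into $K$ an \emph{rv-embedding} if it changes neither orders nor
angular components. By Hensel's Lemma, an rv-embedding extends
\emph{uniquely} to the relative algebraic closure of its domain.

Let $F$ be closed under the analytic functions. The main task is to extend
an rv-embedding of $F(x)$ to values $f(z_1,\dots,z_n)$ of power series at
elements $z_i\in F(x)$. Such expressions are what gives rise to functions
on annuli. By Noether normalization, $f(z_1,\dots,z_n)$ is algebraic over
the field $H_y$ generated by the power series in a \emph{single} element
$y\in F(x)$. On $H_y$ the extension is given by Weierstrass preparation.
It then passes to the relative algebraic closure of $H_y$, and uniqueness
makes the extensions for the various $y$ agree. Thus we never need to
compute the leading term of $f(z_1,\dots,z_n)$.

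To our knowledge this combination is new, but its ingredients are not.
Lemma~\ref{lem:coll} is Cohen's idea, in a form due to Flenner \cite{Fl}.
The use of a greatest common divisor in Lemma~\ref{lem:term} is taken
from \cite[Lemma~6.7]{CLR}. Dividing a series by a dominant coefficient,
and exchanging one kind of variable for the other, come from
\cite{DvdD}, \cite{Lip}, \cite{LR}. A normalization of annuli occurs in
\cite[Lemma~3.6]{CLR}, where it yields a Nullstellensatz. Embedding
arguments over leading terms are due to Basarab \cite{Bas} and Kuhlmann
\cite{Kuhl}. Our final passage from balls to cells is akin to the one in
\cite{CHR}.

\section{Analytic structures}\label{sec:an}

Fix a Noetherian ring $A$ and an ideal $I$ such that $A$ is $I$-adically
complete and separated. Each variable is of one of two kinds,
\emph{closed} or \emph{open}. For a finite tuple $V=(\xi,\rho)$ of closed
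variables $\xi$ and open variables $\rho$, let $J_V$ be the ideal
generated by $I$ and $\rho$, and let
$$\cS_V=A\langle\xi\rangle[\![\rho]\!]$$
be the $J_V$-adic completion of $A[V]$. This ring is Noetherian, its
ideals are closed, and
\begin{equation}\label{eq:basic}
\cS_V/J_V^k\cS_V=A[V]/J_V^k\quad(k\geq1),\qquad
1+J_V\cS_V\subset\cS_V^\times .
\end{equation}

Let $K$ be a valued field, with valuation ring $\Ko$ and maximal ideal
$\Koo$. A \emph{point} $z$ for $V$ assigns elements of $\Ko$ to the
closed variables and elements of $\Koo$ to the open ones. Its coordinates
are called closed or open accordingly. It is a point \emph{of} a subfield
$F$ if its coordinates lie in $F$.

\begin{defn}\label{def:an}
A \emph{separated analytic $A$-structure} on $K$ consists of a ring
homomorphism $\cS_V\to\Ko$, $f\mapsto f(z)$, for each $V$ and each point
$z$ for $V$. It must send $V$ to $z$ and $I$ into $\Koo$, and $f(z)$ must
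not change when variables are renamed or further variables are added. A
\emph{strictly convergent analytic $A$-structure} is defined in the same
way, with closed variables only.
\end{defn}

\begin{rem}\label{rem:strict}
Suppose that $K$ has a strictly convergent structure and that the image
of some $\pi\in I$ is a uniformizer. For $f\in\cS_{\xi,\rho}$, the series
$f(\xi,\pi\xi')$ lies in $A\langle\xi,\xi'\rangle$. Define $f(a,b)$ to be
its value at $(a,b/\pi)$. This extends the given structure to a separated
one, whose functions are given by terms in the original ones.
\end{rem}

Let $Y$ be a further variable. If $Y$ is closed, $G\in\cS_{V,Y}$ is
\emph{regular of degree $d$} when it is congruent modulo $J_V$ to a monic
polynomial in $Y$ of degree $d$. If $Y$ is open, the condition is
$G\equiv Y^d$ modulo $(J_V,Y^{d+1})$. The next lemma is classical,
cf.~\cite{LR}.

\begin{lem}\label{lem:W}
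{\em (i)} Let $G\in\cS_{V,Y}$ be regular of degree $d$. Then each
$f\in\cS_{V,Y}$ is congruent modulo $G$ to a polynomial in $\cS_V[Y]$ of
degree $<d$. Moreover, $G$ is the product of a unit and an element of
$\cS_V[Y]$.

{\em (ii)} Each $g\in\cS_{V,Y}$ can be written as
$g=\sum_{i\le N}g_i\cdot(Y^i+\epsilon_i)$ with $g_i\in\cS_V$, where
$\epsilon_i\in J_V\cS_{V,Y}$ if $Y$ is closed, and
$\epsilon_i\in Y^{N+1}\cS_{V,Y}$ if $Y$ is open.
\end{lem}

\begin{proof}
(i) Modulo $J_V$ we are dividing by a monic polynomial, or by $Y^d$ times
a unit. Since $\cS_V$ and $\cS_{V,Y}$ are $J_V$-adically complete,
successive approximation gives the first claim. Now write $Y^d=QG+R$ with
$\deg R<d$. Comparing coefficients modulo $J_V$ gives $Q\equiv1$ modulo
$J_{V,Y}$. So $Q$ is a unit and $G=Q^{-1}(Y^d-R)$.

(ii) Write $g=\sum g_iY^i$, and choose $N$ such that $g_0,\dots,g_N$
generate the ideal $\mathfrak a$ generated by all the $g_i$. If $Y$ is
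open, $\sum_{i>N}g_iY^i$ lies in the closed ideal
$Y^{N+1}\mathfrak a\cS_{V,Y}$. If $Y$ is closed, then $g_i\to0$, so by the
Artin-Rees Lemma we may enlarge $N$ until $g_i\in J_V\mathfrak a$ for all
$i>N$. Then $\sum_{i>N}g_iY^i$ lies in the closed ideal
$J_V\mathfrak a\cS_{V,Y}$.
\end{proof}

\section{$A$-analytic languages and leading terms}\label{sec:lang}

We recall the theories of \cite[Section~4]{CLR}. The main sort $\Val$ is
a Henselian valued field $K$ of characteristic zero, with a constant $t$.
The \emph{auxiliary sorts} are the value group $\Ord$ and rings
$\Res_k=\Ko/I_k$ for $k\ge1$. One of the following holds:
\begin{itemize}
\item $I_k=\Koo$ for all $k$, and $t=1$;
\item $K$ has a uniformizer, $I_k=(\Koo)^k$ for all $k$, and $t$ is $1$
or a uniformizer.
\end{itemize}
If the residue characteristic is $p>0$, then $t\ne1$ and
$\ord p\le n_p\ord t$, for a fixed sequence of integers $n_p$. There are
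angular components $\ac_k:K\to\Res_k$, compatible with the projections
between the $\Res_k$. They are multiplicative, agree with reduction on
units, and satisfy $\ac_k0=0$ and $\ac_kt=1$. The symbol $\ord$ is given
some fixed value at $0$.

The language of the theory $\TPas$ of these structures has the field
operations (with inverse) and $t$ on $\Val$, and the maps $\ord$ and
$\ac_k$. On the auxiliary sorts it has the ring operations, the
projections and the ordered group structure. Further symbols and axioms
on the auxiliary sorts are allowed. The theories $\Tan$ and $\Tans$ add a
separated, respectively strictly convergent, analytic $A$-structure. Each
series is a function symbol, interpreted as zero outside its domain.

In $\Tans$ one also asks that some constant from $A$ be a uniformizer.
The proof in \cite{CLR} goes through Theorem~2.18(iii) of that paper,
which needs such a constant in $I$. We assume the same until
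Section~\ref{sec:strict}, where the condition is removed altogether. So
Remark~\ref{rem:strict} lets us evaluate all the rings $\cS_V$ in both
analytic theories.

Let $\cT$ be one of the three theories and $\cL$ its language. The
language $\cL^*$ adds the following $\cL$-definable functions, for $m>0$,
$e\ge0$ and $\zeta\in\Res_{2e+1}$. Each is zero when its conditions fail.
\begin{itemize}
\item If $x\ne0$, $\zeta^m=\ac_{2e+1}x$, $m\gamma=\ord x$ and
$m\notin I_{e+1}$, then $(x,\zeta,\gamma)_e^{1/m}$ is the $m$-th root $y$
of $x$ for which $\ac_{e+1}y$ is the image of $\zeta$.
\item Let $f=\sum_{i\le m}a_iY^i\in\Ko[Y]$. If $\zeta$ is a unit,
$f(\zeta)=0$, and $f'(\zeta)$ has nonzero image in $\Res_{e+1}$, then
$h_{m,e}(a_0,\dots,a_m,\zeta)$ is the unique root of $f$ in $\Ko$ that is
congruent to $\zeta$ modulo $I_{e+1}$.
\end{itemize}

Fix a model $K$ of $\cT$. Put $\rv_k(a)=(\ord a,\ac_ka)$, so that
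$$\rv_k(b)=\rv_k(a)\iff b\in a+aI_k .$$
Write $b\sim a$ if this holds for all $k$, that is, if
$b\in a+aI_\infty$ with $I_\infty=\bigcap_kI_k$. This equivalence
relation respects products and inverses.

Let $|\cdot|$ be the multiplicatively written valuation with valuation
ring $\Ko[1/t]$. It is a coarsening of $\ord$, hence Henselian, and its
residue characteristic is zero. If $t=1$ it is equivalent to $\ord$. If
$t\ne1$ its maximal ideal is $I_\infty$. In both cases $I_\infty$ is a
proper ideal of $\Ko[1/t]$, so
\begin{equation}\label{eq:sum}
u_i'\sim u_i\text{ and }|u_i|\le|w|\text{ for all }i
\quad\Longrightarrow\quad \sum u_i'-\sum u_i\in wI_\infty .
\end{equation}
Words such as ``nearest'' refer to $|\cdot|$, whereas $\Ko$ and $\Koo$
always refer to $\ord$.

\begin{defn}
An \emph{rv-embedding} of a subfield $F\subset K$ is a field embedding
$\phi:F\to K$ such that $\phi a\sim a$ for all $a\in F$. We write $F^a$
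for the relative algebraic closure of $F$ in $K$, and $P^\phi$ for the
image of $P\in F[Y]$ under $\phi$.
\end{defn}

\section{Polynomials in one variable}\label{sec:pol}

Call $u\in K^\times$ an \emph{approximate root} of
$G=\sum a_iY^i\in K[Y]$ if
$$|G(u)|<|uG'(u)|=\max_i|a_iu^i| .$$
Apply Hensel's Lemma at $1$ to $G(uY)/(uG'(u))$. It shows that $G$ then
has exactly one root $y\in K$ with $|y-u|<|u|$, and that
$|y-u|=|G(u)/G'(u)|$ and $|G'(y)|=|G'(u)|$. We call $y$ the root
\emph{next to} $u$.

Following \cite{Fl}, we say that $P=\sum a_i(Y-c)^i$ has a
\emph{collision at $x$ around $c$} if $|P(x)|<\max_i|a_i(x-c)^i|$. By the
\emph{derivatives} of $P$ we mean the nonzero polynomials among
$P,P',P'',\dots$.

\begin{lem}\label{lem:coll}
If $P$ has a collision at $x$ around $c$, then $x-c$ is an approximate
root of $P^{(j)}(c+Y)$ for some $j\ge0$. In particular, a derivative of
$P$ has a root in $K$ that is strictly nearer to $x$ than $c$ is.
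\end{lem}

\begin{proof}
Put $u=x-c$, which is nonzero. Let $Q(Y)=P(c+uY)/b$, where $b$ is a
largest term $a_iu^i$. The reduction of $Q$ with respect to $|\cdot|$ is
nonzero and vanishes at $1$, say to order $j+1$. As the residue
characteristic is zero, $|Q^{(j)}(1)|<|Q^{(j+1)}(1)|=1$. The coefficients
of $Q^{(j)}$ have absolute value at most $1$. Hence $1$ is an approximate
root of $Q^{(j)}$, which is the claim.
\end{proof}

Say that a subfield $F$ is \emph{closed at $u$} if it contains the value
of every $\Val$-valued $\cL^*$-term whose arguments are taken from $F$,
$\ord u$ and the $\ac_ku$.

\begin{lem}\label{lem:term}
Let $u$ be an approximate root of $G\in F[Y]$. If $F$ is closed at $u$,
then the root $y$ next to $u$ lies in $F$.
\end{lem}

\begin{proof}
Write $G=\sum_{i\le m}a_iY^i$ and $\mu=\max|a_iu^i|$. Take $e=0$ if
$t=1$, and take $e$ sufficiently large otherwise. In both cases
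$|b-a|<|a|$ implies $\rv_{2e+1}(b)=\rv_{2e+1}(a)$, and any given
$a\in\Ko$ with $|a|=1$ lies outside $I_{e+1}$.

Suppose first that $|u|=|b|$ for some $b\in F$. After multiplying $b$ by
a power of $t$ we have $\ord b=\ord u$. Divide $G(bY)$ by a coefficient
of least order, to get $f=\sum f_iY^i\in\Ko[Y]$. The unit $y/b$ is a root
of $f$, and $|f'(y/b)|=1$. Hence
$$y=b\cdot h_{m,e}\big(f_0,\dots,f_m,\
\ac_{2e+1}(u)\,\ac_{2e+1}(b^{-1})\big)\in F .$$

In general, the set $E=\{i:|a_iu^i|=\mu\}$ has at least two elements,
because $|G(u)|<\mu$. Let $i_0=\min E$ and $\ell=\gcd\{i-i_0:i\in E\}$.
Since $|u^{i-i_0}|=|a_{i_0}/a_i|$ for $i\in E$, we have
$|u^\ell|\in|F^\times|$. Put $G_1=\sum_{i\in E}a_iY^{(i-i_0)/\ell}$. Up
to terms of absolute value $<\mu$,
$$u^{i_0}G_1(u^\ell)\equiv G(u)\quad\text{and}\quad
\ell\,u^{i_0+\ell}G_1'(u^\ell)\equiv uG'(u)-i_0G(u).$$
So $u^\ell$ is an approximate root of $G_1$. The field $F$ is closed at
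$u^\ell$, so by the first case the root $y_1$ of $G_1$ next to $u^\ell$
lies in $F$. Then $b=(y_1,\ac_{2e+1}u,\ord u)_e^{1/\ell}$ is an $\ell$-th
root of $y_1$ in $F$. Thus $|b|=|u|$, and the first case applies to $G$.
\end{proof}

Let $\phi:F\to K$ be an rv-embedding and let $x\in K$. For $c\in F$ put
$$B_c=\{x'\in K: x'-\phi c\sim x-c\}=x+(\phi c-c)+(x-c)I_\infty .$$
An rv-embedding of $F(x)$ that extends $\phi$ must send $x$ into every
$B_c$. These sets are nonempty, and they are nested:
\begin{equation}\label{eq:nested}
|x-c|\le|x-c_0|\quad\Longrightarrow\quad B_c\subset B_{c_0}.
\end{equation}
Indeed, $\phi(c-c_0)-(c-c_0)$ lies in
$(c-c_0)I_\infty\subset(x-c_0)I_\infty$.

\begin{lem}\label{lem:pol}
Let $x'\in\bigcap_{c\in F}B_c$ and $P\in F[Y]$. Suppose that

{\em (a)} all roots in $K$ of the derivatives of $P$ lie in $F$, or

{\em (b)} $F$ is closed at $x-c$ for every $c\in F$.

\noindent Then $P^\phi(x')\sim P(x)$.
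\end{lem}

\begin{proof}
Among $0$ and the roots in $F$ of the derivatives of $P$, let $c$ be
nearest to $x$. Write $P=\sum a_i(Y-c)^i$. A collision at $x$ around $c$
would give a nearer root by Lemma~\ref{lem:coll}. That root would lie in
$F$, by (a) or by (b) and Lemma~\ref{lem:term}. So there is no collision.
Since $\phi(a_i)(x'-\phi c)^i\sim a_i(x-c)^i$ for all $i$, we conclude by
(\ref{eq:sum}) with $w=P(x)$.
\end{proof}

If the conclusion holds for all $P\in F[Y]$, then
$P(x)\mapsto P^\phi(x')$ is well defined and injective, and it extends
$\phi$ to an rv-embedding of $F(x)$.

\begin{prop}\label{prop:alg}
An rv-embedding $\phi$ of $F$ extends uniquely to an rv-embedding of
$F^a$.
\end{prop}

\begin{proof}
Suppose $F\ne F^a$. It suffices to find $x\in F^a\setminus F$ such that
$\phi$ extends uniquely to an rv-embedding of $F(x)$. Existence then
follows by Zorn's Lemma, and uniqueness by replacing $F$ with the field
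on which two extensions agree.

Take $x\in F^a\setminus F$ of least degree $d$, with minimal polynomial
$P$. Every nonzero polynomial over $F$ of degree $<d$ then satisfies (a)
of Lemma~\ref{lem:pol}. Among $0$ and the roots in $K$ of the derivatives
of $P'$, let $c_0$ be nearest to $x$. It lies in $F$.

Let $c\in F$ satisfy $|x-c|\le|x-c_0|$. Put $u=x-c$ and
$G=P(c+Y)=\sum a_iY^i$. By Lemma~\ref{lem:coll}, $P'$ has no collision at
$x$ around $c$, so $|uG'(u)|=\max_{i\ge1}|a_iu^i|$. This also bounds
$|a_0|$, since $G(u)=0$. Now (\ref{eq:sum}) gives
$$G^\phi(u)\in uG'(u)I_\infty\quad\text{and}\quad
(G^\phi)'(u)\sim G'(u).$$
Hence $u$ is an approximate root of $G^\phi$, and the root $y$ next to
$u$ satisfies $y\sim u$. So $\phi c+y$ is the only root of $P^\phi$ in
$B_c$.

By (\ref{eq:nested}), this root $x'$ does not depend on $c$, and it lies
in $B_c$ for all $c\in F$. Any extension must send $x$ to $x'$.
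Conversely, $x\mapsto x'$ extends $\phi$ to a field embedding of $F(x)$.
It is an rv-embedding by Lemma~\ref{lem:pol}, applied to the polynomials
of degree $<d$.
\end{proof}

\section{Analytic functions in one variable}\label{sec:one}

\begin{defn}
Let $\psi:M\to K$ be an rv-embedding. A point $z$ of $M$ is \emph{good}
for $\psi$ if $f(z)\in M$ and $\psi(f(z))=f(\psi z)$ for every series $f$
in the variables of $z$. Call $\psi$ \emph{analytic} if $t\in M$,
$\psi t=t$, and every point of $M$ is good. For $\TPas$ only the
conditions on $t$ are imposed.
\end{defn}

A good point remains good when coordinates are deleted or $\psi$ is
extended. Fix an infinite cardinal $\kappa$ bounding the sizes of $\cL$
and of the rings $\cS_V$, and call a set \emph{small} if its size is at
most $\kappa$. This section proves the following extension theorem.

\begin{thm}\label{thm:ext}
Let $F\subset K$ be a small subfield, let $x\in K$, and let
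$\phi:F(x)\to K$ be an rv-embedding whose restriction to $F$ is analytic.
Then $\phi$ extends to an analytic rv-embedding of a small field $M$ with
$M=M^a$.
\end{thm}

For $\TPas$ this is Proposition~\ref{prop:alg}. The analytic case needs
three lemmas, in which $F$, $x$ and $\phi$ are as in the theorem. The
letter $p$ denotes points of $F$, and $y$ denotes a point of $F(x)$ with
one coordinate. For fixed $y$, the values $g(p,y)$, for all $p$ and all
series $g$, form a ring. Let $H_y$ be its field of fractions. It contains
$F(y)$.

\begin{lem}\label{lem:disc}
Every element of $H_y$ has the form $r\cdot U(p,y)$, with $r\in F(y)$ and
$U$ an invertible series. The rule $g(p,y)\mapsto g(\phi p,\phi y)$
defines an rv-embedding of $H_y$ that agrees with $\phi$ on $F(y)$.
\end{lem}

\begin{proof}
Given $g$ and $p$, we first find $r\in F[y]$, a point $p'$ of $F$ and an
invertible series $U$ such that
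\begin{equation}\label{eq:prep}
g(p,y)=r\cdot U(p',y),\qquad
g(\phi p,\phi y)=\phi(r)\cdot U(\phi p',\phi y).
\end{equation}
Write $g=\sum_{i\le N}g_i\cdot(Y^i+\epsilon_i)$ as in
Lemma~\ref{lem:W}(ii). If all $g_i(p)$ vanish, then so do all
$g_i(\phi p)$, and we take $r=0$. Otherwise choose $d$ such that $g_d(p)$
is nonzero of least order. Take the last such index if $y$ is closed, and
the first if $y$ is open. For $i\ne d$, let $\lambda_i$ be a new variable
standing for $q_i=g_i(p)/g_d(p)\in F$, open exactly when $q_i\in\Koo$.
Then
$$G=Y^d+\epsilon_d+\sum_{i\ne d}\lambda_i(Y^i+\epsilon_i)$$
is regular of degree $d$. We have $g(p,y)=g_d(p)\,G(p,q,y)$, and the same
holds at $(\phi p,\phi q,\phi y)$. By Lemma~\ref{lem:W}(i), $G=UW$ with
$U$ invertible and $W$ polynomial in $Y$. As $\phi$ is analytic on $F$,
(\ref{eq:prep}) holds with $p'=(p,q)$ and $r=g_d(p)W(p',y)$.

For each $k$, (\ref{eq:basic}) gives a polynomial $U_k$ over $A$ that
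agrees with $U$ modulo $(\Koo)^k\subset I_k$ at every point. Hence
$$U(\phi p',\phi y)\equiv\phi\big(U_k(p',y)\big)\equiv U_k(p',y)
\equiv U(p',y)\pmod{I_k}.$$
Since $U(p',y)$ is a unit of $\Ko$, this gives
$U(\phi p',\phi y)\sim U(p',y)$. By (\ref{eq:prep}),
$g(\phi p,\phi y)\sim g(p,y)$. In particular one side vanishes exactly
when the other does, so the rule is a well-defined injective ring
homomorphism. Both claims follow by passing to fractions.
\end{proof}

Let $(z,c)$ be a point for $(V,Y)$. Call $c$ \emph{finite over} $z$ if
$G(z,c)=0$ for some regular $G\in\cS_V[Y]$. This persists when
coordinates are added to $z$.

\begin{lem}\label{lem:finite}
Let $\psi:M\to K$ be an rv-embedding. If $z$ is good for $\psi$ and
$c\in M$ is finite over $z$, then $(z,c)$ is good for $\psi$.
\end{lem}

\begin{proof}
Since $G$ is a polynomial in $Y$ and $z$ is good,
$G(\psi z,\psi c)=\psi(G(z,c))=0$. Given $f$, write
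$f=QG+\sum_{i<d}r_iY^i$ by Lemma~\ref{lem:W}(i). Then
$f(z,c)=\sum r_i(z)c^i$ lies in $M$, and $\psi$ maps it to
$\sum r_i(\psi z)(\psi c)^i=f(\psi z,\psi c)$.
\end{proof}

\begin{lem}[Normalization]\label{lem:norm}
For every nonempty point $z$ of $F(x)$ there are $p$ and $y$ with the
following property. Starting from $(p,y)$, one can reach a point
containing $z$ by successively adjoining elements of $F(x)$, each finite
over the preceding ones. Moreover, the coordinates of $z$ are algebraic
over $F(y)$.
\end{lem}

\begin{proof}
We modify $z$ in steps. In each step, the old coordinates are recovered
from the new ones and a point of $F$ as roots of regular polynomials.
These are polynomials in all their variables, which gives the last claim.

We first make all coordinates of the same kind. Suppose that some
$a\in F(x)\cap\Ko$ has residue transcendental over the residue field of
$F$. Then every $b\in F(x)^\times$ has a positive multiple of $\ord b$ in
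$\ord F^\times$. Otherwise the nonzero terms of any sum $\sum P_j(a)b^j$
with $P_j\in F[Y]$ would have distinct orders, and $a,b$ would be
algebraically independent over $F$. So each open coordinate is a root of
some $Y^N-\lambda u$, with $\lambda\in F$ open and $u\in F(x)$ closed,
and we replace it by $u$. Suppose instead that there is no such $a$. Then
for each closed coordinate $c$ there is a monic $P\in(F\cap\Ko)[Y]$ with
$b=P(c)\in\Koo$. So $c$ is a root of $P(Y)-b$, and we replace it by the
open coordinate $b$.

We now lower the number of coordinates until it is one. Two coordinates
$z_1,z_2$ satisfy a relation $\sum a_{ij}z_1^iz_2^j=0$, with
$a_{ij}\in F\cap\Ko$ not all in $\Koo$. Take $N$ larger than every $j$
that occurs, so that the numbers $Ni+j$ are distinct. Put
$w=z_1-z_2^N$, of the same kind as $z_1$ and $z_2$. Among the pairs with
$a_{ij}\notin\Koo$, choose the one with $Ni+j$ largest in the closed
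case, and smallest in the open case. Scale the relation so that this
$a_{ij}$ is $1$. Regard the other $a_{ij}$ as coordinates, open exactly
when they lie in $\Koo$. Then
$$\sum a_{ij}(w+Y^N)^iY^j$$
is regular and has $z_2$ as a root. Also $z_1$ is a root of the regular
polynomial $Y-w-z_2^N$. So we may replace $(z_1,z_2)$ by $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Call $y$ \emph{admissible} if $x$ is algebraic over $F(y)$. One of $x$
and $1/x$, taken as a closed coordinate, is admissible; call it $y_0$.
For admissible $y$, extend the embedding of Lemma~\ref{lem:disc} to an
rv-embedding
$$\phi_y:H_y^a\to K,$$
using Proposition~\ref{prop:alg}. We have $F(x)\subset F(y)^a\subset
H_y^a$. Since $\phi_y$ and $\phi$ agree on $F(y)$, the uniqueness in
Proposition~\ref{prop:alg} shows that they agree on $F(x)$. By
construction, all points $(p,y)$ are good for $\phi_y$.

Let $z$ be a point of $F(x)$. Applying Lemma~\ref{lem:norm} to $(y_0,z)$,
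and then Lemma~\ref{lem:finite}, we find:
\begin{equation}\label{eq:good}
\text{for some admissible $y$, all points $(p,z)$ are good for }\phi_y .
\end{equation}
Take $z=(y_1,y_2)$ with $y_1,y_2$ admissible. Then (\ref{eq:good}) says
that $H_{y_i}\subset H_y^a$ and that $\phi_y=\phi_{y_i}$ on $H_{y_i}$. By
uniqueness again, $\phi_y$ extends $\phi_{y_i}$. So the $\phi_y$ form a
directed family. Their union is an rv-embedding $\psi:M\to K$ extending
$\phi$, with $M$ small and $M=M^a$. By (\ref{eq:good}), every point of
$F(x)$ is good for $\psi$.

Let $c$ be a coordinate of a point of $M$. It is a root of a nonzero
polynomial $\sum q_iY^i$ over some $H_y$. Divide by a nonzero coefficient
$q_d$ of least order, the last one if $c$ is closed and the first if $c$
is open. By Lemma~\ref{lem:disc}, the polynomial becomes
$$Y^d+\sum_{i\ne d}r_i\,U_i(p,y)\,Y^i,\qquad r_i\in F(y)\cap\Ko,$$
with invertible series $U_i$. Regard the $r_i$ as coordinates, open
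exactly when they lie in $\Koo$. The polynomial is then regular, so $c$
is finite over the point $(p,y,r)$ of $F(x)$. Thus all coordinates of a
given point of $M$ are finite over a single point of $F(x)$. By
Lemma~\ref{lem:finite}, the given point is good for $\psi$.
\end{proof}

\section{Cell decomposition}\label{sec:cd}

As in \cite{CLR}, a \emph{$\cT$-assignment} is a set defined by an
$\cL$-formula, considered in all models of $\cT$ at once, and a
\emph{$\cT$-morphism} is a map whose graph is a $\cT$-assignment. A
\emph{parameterization} of $Z$ is a bijection $z\mapsto(z,\eta(z))$ from
$Z$ onto the graph of a $\cT$-morphism $\eta$ with values in a product of
auxiliary sorts.

\begin{defn}
Let $c:C\to\Val$, $\alpha:C\to\Ord$ and $\zeta:C\to\Res_k^\times$ be
$\cT$-morphisms. Let $Z_C\subset C\times\Val$ be one of the sets
$$\{(b,x):x=c(b)\},\qquad
\{(b,x):\rv_k(x-c(b))=(\alpha(b),\zeta(b))\}.$$
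A $\cT$-assignment $Z\subset S\times\Val$ is a \emph{$0$-cell},
respectively a \emph{$1$-cell}, if it has a parameterization
$\lambda:Z\to Z_C\subset S\times R'\times\Val$ onto such a set, with $R'$
a product of auxiliary sorts. We call $\lambda$ a \emph{presentation}
with \emph{center} $c$. A $\cT$-morphism on $Z$ is \emph{prepared} if,
for some presentation, it is the composite of $Z\to Z_C\to C$ with a
$\cT$-morphism on $C$.
\end{defn}

\begin{thm}[Cell decomposition]\label{thm:cd}
Let $\cT$ be any of $\TPas$, $\Tan$, $\Tans$. Let $S$ and
$X\subset S\times\Val$ be $\cT$-assignments, and let $f$ be a
$\cT$-morphism from $X$ to a product of auxiliary sorts. Then $X$ is a
finite disjoint union of cells, on each of which $f$ is prepared by a
presentation whose center is an $\cL^*$-term.
\end{thm}

We also recover \cite[Theorem~6.5]{CLR}.

\begin{cor}[Term structure]\label{cor:term}
Suppose that the models of $\cT$ are nontrivially valued. Then every
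$\cT$-morphism is a parameterization followed by a tuple of
$\cL^*$-terms.
\end{cor}

The proofs use two propositions.

\begin{prop}\label{prop:elem}
Let $K$ be $\kappa^+$-saturated, and let $\phi$ be an analytic
rv-embedding of a small field $F$. For every $\cL$-formula $\theta$,
every tuple $a$ from $F$ and every auxiliary tuple $\beta$,
$$K\models\theta(a,\beta)\iff K\models\theta(\phi a,\beta).$$
\end{prop}

\begin{proof}
We use induction on $\theta$, for all $\phi$ at once. The map $\phi$
commutes with the $\Val$-valued $\cL$-terms and changes neither $\ord$
nor the $\ac_k$. This settles atomic formulas. Connectives and auxiliary
quantifiers are immediate. Since $\phi^{-1}$ is also an analytic
rv-embedding, for $\Val$-quantifiers it suffices to extend $\phi$ to an
analytic rv-embedding of a small field containing a given $x\in K$.

By Theorem~\ref{thm:ext}, applied to $F(0)=F$, we may assume $F=F^a$. By
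(\ref{eq:nested}) and saturation there is $x'\in\bigcap_{c\in F}B_c$.
Lemma~\ref{lem:pol}(a) extends $\phi$ to an rv-embedding of $F(x)$, and
we apply Theorem~\ref{thm:ext} once more.
\end{proof}

Let $s$ be the tuple of variables of $S$. A \emph{chain of depth $k$} is
a sequence of $\Val$-valued $\cL^*$-terms
$$c_1(s),\quad c_2(s,\eta_1),\quad\dots,\quad
c_n(s,\eta_1,\dots,\eta_{n-1}),$$
where $n\geq 1$ and each $\eta_i$ ranges over $\Ord\times\Res_k$. It
defines a $\cT$-morphism $\eta=(\eta_1,\dots,\eta_n)$ on $S\times\Val$ by
the recursion
$$\eta_i=\rv_k\big(x-c_i(s,\eta_1,\dots,\eta_{i-1})\big).$$
The resulting values of the $c_i$ are the \emph{centers at $(s,x)$}. We
can raise the depth of a chain without changing its centers, by inserting
projections $\Res_{k'}\to\Res_k$ into the terms. We can also concatenate
chains of the same depth. Thus finitely many chains can be merged into
one, which has all their centers and whose $\eta$ determines all of
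theirs.

\begin{prop}\label{prop:type}
Let $(s,x)$ and $(s,x')$ be tuples in a model $K$, with
$\eta(s,x)=\eta(s,x')$ for every chain. Then they satisfy the same
$\cL$-formulas with auxiliary parameters.
\end{prop}

\begin{proof}
We may assume that $K$ is $\kappa^+$-saturated. Let $F$ be the set of all
centers at $(s,x)$ of all chains. Consider a $\Val$-valued $\cL^*$-term
evaluated at $s$, at elements $c\in F$ and at values $\rv_k(x-c)$. Its
value lies in $F$: merge the chains involved, with a large enough depth,
and append the term. So $F$ is a small field containing the
$\Val$-coordinates of $s$, the identity of $F$ is analytic, and $F$ is
closed at $x-c$ for every $c\in F$.

By hypothesis, $x'-c\sim x-c$ for all $c\in F$. By
Lemma~\ref{lem:pol}(b), the identity of $F$ extends to an rv-embedding of
$F(x)$ with $x\mapsto x'$. Now apply Theorem~\ref{thm:ext} and
Proposition~\ref{prop:elem}.
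\end{proof}

\subsection*{Proof of Theorem \ref{thm:cd}}
By Proposition~\ref{prop:type}, compactness and merging, there is one
chain $c_1,\dots,c_n$, of depth $k$ say, such that in all models of $\cT$
\begin{equation}\label{eq:fiber}
\begin{gathered}
(s,x)\in X\ \text{ and }\ \eta(s,x')=\eta(s,x)\\
\Longrightarrow\quad (s,x')\in X\ \text{ and }\ f(s,x')=f(s,x).
\end{gathered}
\end{equation}
Given $(s,x)$, write $c_i$ for the centers at $(s,x)$. Let $j$ be the
least index for which $\ord(x-c_j)$ is maximal, where $x=c_j$ counts as
infinite order. Both $j$ and the truth of $x=c_j$ can be read off from
$\eta(s,x)$. Moreover,
\begin{equation}\label{eq:ball}
\eta(s,x')=\eta(s,x)\iff\rv_k(x'-c_j)=\rv_k(x-c_j).
\end{equation}
The forward implication is clear. Conversely, the right side gives
$x'-x\in(x-c_j)I_k\subset(x-c_i)I_k$ for all $i$. Hence
$\eta_i(s,x')=\eta_i(s,x)$ by induction on $i$.

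Partition $X$ into at most $2n$ pieces, according to $j$ and to whether
$x=c_j$. For a piece $Z$, put
$$\lambda(s,x)=(s,\eta(s,x),x),\qquad
C=\{(s,\eta(s,x)):(s,x)\in Z\}.$$
By (\ref{eq:fiber}) and (\ref{eq:ball}),
$$\lambda(Z)=\{(s,\eta,x')\in C\times\Val:
\rv_k(x'-c_j(s,\eta))=\eta_j\}.$$
So $\lambda$ presents $Z$ as a $0$-cell if $x=c_j$ on $Z$, and as a
$1$-cell otherwise. Its center is the term $c_j$. By (\ref{eq:fiber}),
$f|_Z$ factors through the definable surjection $Z\to C$, so it is
prepared. \qed

\subsection*{Proof of Corollary \ref{cor:term}}
Components with auxiliary values can be put among the parameters, so
consider $g:S\to\Val$. Apply the preceding proof to the graph of $g$. As
$I_k\ne0$, no $1$-cell occurs. Hence $g(s)=c_j(s,\eta(s,g(s)))$ for a
definable index $j=j(s)$. Let $\delta_i\in\Res_1$ be $1$ if $i=j(s)$ and
$0$ otherwise. With the parameters $\eta(s,g(s))$ and $\delta$, the map
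$g$ is given by the term $\sum_ic_i\cdot h_{1,0}(-1,1,\delta_i)$. \qed

\section{General strictly convergent structures}\label{sec:strict}

We show that Theorem~\ref{thm:cd} holds for strictly convergent
structures with no condition on a uniformizer. In particular, it holds
when the constant in the definition of $\Tans$ lies outside $I$.
Remark~\ref{rem:strict} is then unavailable. We adjoin Henselian
functions instead, an idea of Cluckers and Lipshitz \cite{CL2}.

Sections~\ref{sec:one} and~\ref{sec:cd} use only the following about the
rings $\cS_V$:
\begin{itemize}
\item evaluation maps as in Definition~\ref{def:an}, which include the
analytic functions of $\cL$;
\item the closure of the field $F$ of Proposition~\ref{prop:type} under
evaluation;
\item (\ref{eq:basic}) and Lemma~\ref{lem:W}.
\end{itemize}
So it suffices to construct rings $\cS_V^h$ with these properties.

A \emph{neighborhood} of $A[V]$ is an \'etale $A[V]$-algebra $B$ with
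$B/J_VB=A[V]/J_V$. The neighborhoods form a filtered system, whose limit
is the Henselization of $A[V]$ along $J_V$ \cite[Chapter~XI]{Ray}. Let
$\widehat B$ be the $I$-adic completion of $B$, and put
$$\cS_V^h=\varinjlim\widehat B .$$
Each $\widehat B$ is Noetherian, with $J_V$-adic completion $\cS_V$. An
element of $1+J_V\widehat B$ is congruent modulo $I$ to an element of
$1+J_VB$, and inverting the latter gives another neighborhood. This
proves (\ref{eq:basic}) for $\cS_V^h$.

\subsection*{Evaluation}
A point $z$ maps $B/J_VB$ to the residue field. As $\Ko$ is Henselian,
this lifts uniquely to an $A[V]$-algebra map $B\to\Ko$. Write
$B=A[\xi']/\mathfrak r$. Then
$\widehat B=A\langle\xi'\rangle/\mathfrak rA\langle\xi'\rangle$, and we
evaluate at the image of $\xi'$ using the given structure. Adding
generators does not change the result, by Definition~\ref{def:an}. So it
is independent of the generators and compatible with changes of $B$ and
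$V$. The field $F$ of Proposition~\ref{prop:type} is Henselian, being
closed under the terms $h_{m,0}(a_0,\dots,a_m,1)$. If $z$ is a point of
$F$, then $B$ therefore maps into $F$, and so does $\widehat B$.

\subsection*{Proof of Lemma \ref{lem:W}(i) for $\cS^h$}
We use a standard consequence of Zariski's Main Theorem
\cite[Chapters~IV and~XI]{Ray}. \emph{If $(R,J)$ is a Henselian pair and
$D$ is an $R$-algebra of finite type with $D/JD$ finite over $R$, then
$eD$ is finite over $R$ for some idempotent $e\in1+JD$.} Indeed, let $R'$
be the integral closure of $R$ in $D$. By Zariski's Main Theorem,
$R'\to D$ is an isomorphism over an open set containing the image of
$\operatorname{Spec}D/JD$. This image is thus open in
$\operatorname{Spec}R'/JR'$, and it is closed by finiteness. Its
idempotent lifts to $e\in R'$. The map $eR'\to eD$ is an isomorphism at
every maximal ideal of $eR'$, so $eD$ is integral and hence finite.

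Now let $G$ be regular of degree $d$, and let $f$ be given. Take a
neighborhood $B$ of $A[V,Y]$ with $f,G\in\widehat B$, large enough that
modulo $J_V\widehat B$ the element $G$ is monic of degree $d$, or $Y^d$
times a unit. Then $D=\widehat B/(I,G)$ is of finite type over $A[V]$,
and $D/J_VD$ is spanned by $1,\dots,Y^{d-1}$. Apply the statement above
and Nakayama's Lemma over the Henselization of $A[V]$. The finitely many
resulting identities hold over some neighborhood $B_0$ of $A[V]$. We get
$e\in1+J_V(B\otimes_{A[V]}B_0)$ such that, for the neighborhood
$B'=(B\otimes_{A[V]}B_0)[1/e]$, the ring $\widehat{B'}/(I,G)$ is spanned
by $1,\dots,Y^{d-1}$ over $B_0$. By $I$-adic successive approximation,
these elements span $\widehat{B'}/(G)$ over $\widehat{B_0}$. This is
division, and the factorization of $G$ follows from it as before. \qed

\subsection*{Proof of Lemma \ref{lem:W}(ii) for $\cS^h$}
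Let $g\in\widehat B$. The ring $B_0=B/YB$ is a neighborhood of $A[V]$,
and $B/(Y^n)\cong B_0[Y]/(Y^n)$ for all $n$, since $B$ is \'etale. So the
coefficients of the image of $g$ in $\cS_{V,Y}$ come from elements
$g_i\in\widehat{B_0}$. Work in the $I$-adic completion of
$B\otimes_{A[V]}B_0$. Let $\mathfrak b$ be its ideal
$J_V\cdot(g_0,\dots,g_N)$ if $Y$ is closed, and
$Y^{N+1}\cdot(g_0,\dots,g_N)$ if $Y$ is open. For large $N$, the proof in
Section~\ref{sec:an} shows that $g-\sum_{i\le N}g_iY^i$ maps into
$\mathfrak b\cS_{V,Y}$. By Krull's Intersection Theorem, its product with
some element congruent to $1$ modulo $J_{V,Y}$ lies in $\mathfrak b$.
That element is a unit of $\cS^h_{V,Y}$, which gives the claim. \qed

\end{document}
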